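\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Canonical Cartan connections via local gauges]{Canonical Cartan
connections for filtered G--structures via local gauges}
\author{Claude}
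\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \v Cap identifies filtered G--structures with regular
normal Cartan geometries, given an infinitesimal homogeneous model
$(\fg,P)$ and a normalization condition. We give a short proof in which
all computations take place on open subsets of the base. Two
applications of the contraction principle show that normal $\fg$--valued
one--forms exist locally, and that any two of them are related by
exactly one gauge transformation. These transformations are the
transition functions of the Cartan bundle, and they also provide the
lifts of morphisms. The proof needs no splitting of the group $P$ and no
partitions of unity, so it also applies in the real analytic and
holomorphic categories.
\end{abstract}

\subjclass[2020]{53B15, 53C10, 53C15}
\keywords{canonical Cartan connection, filtered G--structure, Cartan
gauge, gauge fixing}

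\maketitle

\section{Introduction}\label{s1}

E.~Cartan described projective and conformal structures as curved
versions of homogeneous spaces, by attaching to each of them a principal
bundle with a distinguished Cartan connection. N.~Tanaka \cite{Tanaka}
extended this to structures coming from simple graded Lie algebras, and
T.~Morimoto \cite{Morimoto} found a general criterion for G--structures
on filtered manifolds. In these works, as in \cite{CSch} and more
recently in \cite{HL,HM}, the Cartan bundle is built in several stages
by a prolongation procedure. A shorter route was taken for parabolic
geometries in \cite[Section 3.1]{book}, where the bundle is written down
at the outset and an arbitrarily chosen connection on it is normalized.
D.~Alekseevsky and L.~David \cite{AD} simplified this method and
extended it to graded Lie algebras with a suitable inner product.
A.~\v Cap \cite{Cap} developed it for filtered Lie algebras and general
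normalization conditions.

The main result of \cite{Cap}, Theorem 4.12, concerns an infinitesimal
homogeneous model $(\fg,P)$ with a normalization condition. The group
$P$ has a natural quotient $G_0=P/P_+$, and it is assumed to be a
semidirect product of $G_0$ with a simply connected nilpotent group
$P_+$. The conclusion is that regular normal Cartan geometries of type
$(\fg,P)$ and filtered $G_0$--structures form equivalent categories. The
proof sets up a calculus of equivariant horizontal forms and an
equivariant lifting lemma. It then runs one induction to normalize a
connection and another to compare two normal connections. Finally, two
patching arguments, using finite atlases and bump functions, supply an
initial connection and initial lifts of morphisms.

\medskip

The purpose of this article is to give a simpler proof of this theorem.
We use the definitions of \cite{Cap}, but none of its results. The
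simplification has three sources.

\noindent
$\bullet$ We compute on the base. Locally, a Cartan connection is a
$\fg$--valued one--form on the manifold itself, called a gauge. There is
no equivariance or horizontality to maintain, so linear complements may
be chosen freely.

\noindent
$\bullet$ One fixed point lemma replaces both inductions. It shows that
a certain affine space of gauges is a global slice for the action of
$P_+$--valued functions, that this action is free, and that the slice
contains exactly one normal gauge.

\noindent
$\bullet$ Nothing global is constructed in advance. Since the
transformation between two normal gauges is \emph{unique}, these
transformations satisfy the cocycle identity and so define the bundle.
The same fact shows that morphisms lift uniquely. Both bump function
arguments disappear, and with them the need for a splitting of $P$. We
only assume that $P_+$ is connected.

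\medskip

The ingredients are not new, and our contribution is to combine them
into a proof of the general theorem. That the leading part of the
twisted exterior derivative is a Lie algebra cohomology differential
underlies all the constructions above, compare
\cite[Section 4.3]{Cap}. The description of Cartan geometries by atlases
of gauges is taken from \cite[Chapter 5]{Sharpe}. Fixing a gauge is
customary when a normal connection is computed explicitly, see for
instance \cite[Section 4]{DM}, and the complement defining our slice
also occurs in the step prolongation of \cite{HM}. Solving a nonlinear
equation by a gauge condition and a fixed point argument is the method
of Kuranishi \cite{Kuranishi}. Filtered versions of it were used by
Fedosov \cite{Fedosov} and Getzler \cite{Getzler}.

Section \ref{s2} contains the definitions and describes the structure
underlying a regular Cartan geometry. The core of the proof is Theorem
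\ref{local} in Section \ref{s3}. The equivalence of categories, Theorem
\ref{main}, is deduced from it in Section \ref{s4}.

\section{Infinitesimal models and Cartan gauges}\label{s2}

We first recall the algebraic setting of \cite{Cap} and then express the
geometric notions in terms of gauges. Manifolds, functions, forms and
sections are smooth throughout.

\subsection{Models}\label{s2.1}
Let $\fg=\fg^{-\mu}\supset\dots\supset\fg^{\nu}\supset\fg^{\nu+1}=0$ be
a finite dimensional Lie algebra with $[\fg^i,\fg^j]\subset\fg^{i+j}$,
where $\fg^i=\fg$ for $i<-\mu$ and $\fg^i=0$ for $i>\nu$. Let $P$ be a
Lie group with Lie algebra $\fp=\fg^0$. Let $\Ad$ be an action of $P$ on
$\fg$ by filtration preserving automorphisms, with derivative
$\ad|_\fp$. The pair $(\fg,P)$ is \textit{admissible} if
\begin{itemize}
\item[(A)] $\fp$ contains no nonzero ideal of $\fg$, and
\item[(B)] every $Z\in\fp$ with $[Z,\fg^i]\subset\fg^{i+1}$ for all
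$i<0$ lies in $\fg^1$.
\end{itemize}
By (A), the map $\ad:\fp\to\mathfrak{gl}(\fg)$ is injective. Hence $\Ad$
agrees on $\fp$ with the adjoint action of $P$, since $\ad$ turns both
into conjugation by $\Ad(g)$.

We choose a complement $\fg_i$ to $\fg^{i+1}$ in $\fg^i$ for each $i$.
This identifies $\fg$, as a vector space, with the associated graded Lie
algebra $\gr(\fg)$, whose bracket we write as $\{\ ,\ \}$. Thus
$[X,Y]\equiv\{X,Y\}$ modulo $\fg^{i+j+1}$ for $X\in\fg^i$ and
$Y\in\fg^j$. It also identifies $\fg/\fp$ with the subalgebra
$\fm=\bigoplus_{i<0}\fg_i$ of $\gr(\fg)$. The kernel $P_+$ of the
induced action of $P$ on $\gr(\fg)$ is a closed normal subgroup, with
Lie algebra $\fg^1$ by (B). The quotient $G_0=P/P_+$ acts on $\fm$ by
graded automorphisms.

Put $C^k=L(\Lambda^k(\fg/\fp),\fg)=L(\Lambda^k\fm,\fg)$. A multilinear
map $\fm^k\to\fg$ has \textit{degree} $\ell$ if it sends each
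$\fg_{i_1}\times\dots\times\fg_{i_k}$ to $\fg_{i_1+\dots+i_k+\ell}$. It
has \textit{order} $\geq\ell$ if it is a sum of maps of degrees
$\geq\ell$. We write $C^k_\ell$ for the elements of degree $\ell$ and
$C^k_+$ for those of order $\geq1$. The natural action of $P$ on $C^k$
preserves the filtration by order. The differentials
$\partial:\fg\to C^1$ and $\partial:C^1\to C^2$ given by
\begin{gather*}
\partial Z(X)=\{X,Z\},\\
\partial\ph(X,Y)=\{X,\ph(Y)\}-\{Y,\ph(X)\}-\ph(\{X,Y\})
\end{gather*}
preserve degrees and satisfy $\partial\circ\partial=0$.

\begin{definition}\label{model}
An admissible pair is an \textit{infinitesimal homogeneous model} if,
for all $\ell\geq1$, the kernel of $\partial$ on $C^1_\ell$ equals
$\partial\fg_\ell$.
\end{definition}

In the terminology of \cite{Cap}, this says that $\gr(\fg)$ is the full
prolongation of $(\fm,\gr_0(\fg))$. From now on we fix such a model.

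\begin{lemma}\label{alg}
(1) The map $\partial$ is injective on $\fg^1$.

(2) If $P_+$ is connected, then $\exp:\fg^1\to P_+$ is a diffeomorphism.
\end{lemma}

\begin{proof}
(1) We adapt the classical argument that an element of rank one forces
infinite type, see \cite[Chapter I]{Kobayashi}. If $\fm=0$, then $\fg=0$
by (A). Otherwise, let $\fg_{-k}$ be the nonzero component of $\fm$ of
highest degree, and take $0\neq\lambda\in\fm^*$ vanishing on all other
components. The hyperplane $\fh=\ker\lambda$ contains $\{\fm,\fm\}$.

If (1) fails, there are $\ell\geq1$ and $0\neq Z\in\fg_\ell$ with
$\{\fh,Z\}=0$. Among all such pairs, choose one with $\ell$ maximal, and
put $\ph=\lambda\otimes Z\in C^1_{\ell+k}$. Then $\partial\ph(X,Y)=0$
whenever $X\in\fh$. As $\partial\ph$ is alternating and $\fh$ is a
hyperplane, $\partial\ph=0$. Hence $\ph=\partial W$ for some
$0\neq W\in\fg_{\ell+k}$. But $\{\fh,W\}=\ph(\fh)=0$, contrary to the
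choice of $\ell$.

(2) The exponential map of a connected nilpotent Lie group is a smooth
covering. Here it is injective, because $\ad(Z)$ is the logarithm of the
unipotent map $\Ad(\exp Z)$ and determines $Z$.
\end{proof}

\subsection{Cartan gauges}\label{s2.2}
A \textit{Cartan geometry} of type $(\fg,P)$ is a principal $P$--bundle
$\cG\to M$ with a \textit{Cartan connection}. This is an equivariant
form $\om\in\Omega^1(\cG,\fg)$ which reproduces the generators of
fundamental vector fields and is bijective on each tangent space.
Morphisms are principal bundle maps which pull back one connection to
the other. The curvature $d\om+\frac12[\om,\om]$ is horizontal and
equivariant, so via $\om$ it becomes an equivariant function
$\ka:\cG\to C^2$. The geometry is \textit{regular} if $\ka$ has values
in $C^2_+$. Our convention for one--forms is
$[\al,\beta](\xi,\eta)=[\al(\xi),\beta(\eta)]-[\al(\eta),\beta(\xi)]$.

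Let a bar denote composition with the projection $\fg\to\fg/\fp=\fm$. A
\textit{gauge} on an open set $U\subset M$ is a form
$\al\in\Omega^1(U,\fg)$ such that $\bar\al$ is bijective on each tangent
space. Its curvature function $\ka_\al:U\to C^2$ is defined by
$$
\ka_\al(\bar\al(\xi),\bar\al(\eta))=
d\al(\xi,\eta)+[\al(\xi),\al(\eta)].
$$
Functions $g:U\to P$ act on gauges from the right, with
\begin{equation}\label{action}
\al\cdot g=\Ad(g^{-1})\al+g^{-1}dg,\qquad
\ka_{\al\cdot g}=g^{-1}\cdot\ka_\al .
\end{equation}
Here $g^{-1}dg$ is the pullback of the left Maurer--Cartan form of $P$.

Gauges describe Cartan connections just as local connection forms
describe principal connections, see \cite[Chapter 5]{Sharpe}. Namely, if
$\si$ is a section of a principal $P$--bundle $\cG$ over $U$, then
$\om\mapsto\si^*\om$ is a bijection from Cartan connections on $\cG|_U$
to gauges on $U$. In the trivialization $(x,h)\mapsto\si(x)\cdot h$, its
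inverse sends $\al$ to $\Ad(h^{-1})\al+h^{-1}dh$. Moreover,
\begin{equation}\label{sections}
(\si\cdot g)^*\om=(\si^*\om)\cdot g,\qquad \ka\circ\si=\ka_{\si^*\om}.
\end{equation}

\subsection{The underlying filtered $G_0$--structure}\label{s2.3}
A \textit{filtered manifold} is a manifold with subbundles
$TM=T^{-\mu}M\supset\dots\supset T^0M=0$ such that
$[\Gamma(T^iM),\Gamma(T^jM)]\subset\Gamma(T^{i+j}M)$. The bracket of
vector fields then makes each $\gr(T_xM)$ a graded Lie algebra. A
\textit{filtered $G_0$--structure} is a principal $G_0$--bundle $\cG_0$
over a filtered manifold, together with graded Lie algebra isomorphisms
$\Phi(u):\fm\to\gr(T_xM)$ for $u\in(\cG_0)_x$, which depend smoothly and
equivariantly on $u$. A morphism is a principal bundle map $F$ over a
filtration preserving local diffeomorphism $f$, such that
$\tilde\Phi(F(u))=\gr(Tf)\circ\Phi(u)$.

A gauge $\al$ defines subbundles $T^iU=\al^{-1}(\fg^i)$ for $i\leq0$,
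and it induces linear isomorphisms $\gr(\al):\gr(T_xU)\to\fm$.

\begin{lemma}\label{regular}
The function $\ka_\al$ has values in $C^2_+$ if and only if these
subbundles make $U$ a filtered manifold and $\gr(\al)$ preserves
brackets.
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma(T^iU)$ and $\eta\in\Gamma(T^jU)$ be local sections,
with $i,j<0$. The derivatives $\xi\cdot\al(\eta)$ and
$\eta\cdot\al(\xi)$ have values in $\fg^j$ and $\fg^i$, hence in
$\fg^{i+j+1}$. So $d\al(\xi,\eta)\equiv-\al([\xi,\eta])$ modulo
$\fg^{i+j+1}$, and both conditions say that for all such $\xi$ and
$\eta$
\begin{equation}\label{bracket}
\al([\xi,\eta])\equiv[\al(\xi),\al(\eta)]\mod\fg^{i+j+1}.
\end{equation}
\end{proof}

Replacing $\al$ by $\al\cdot g$ leaves the subbundles unchanged and
composes $\gr(\al)$ with the action of $g^{-1}P_+\in G_0$. A regular
Cartan geometry therefore has an \textit{underlying} filtered
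$G_0$--structure, defined by
$$
\cG_0=\cG/P_+,\qquad \Phi(\si P_+)=\gr(\si^*\om)^{-1}
$$
for local sections $\si$ of $\cG$. Morphisms of Cartan geometries
preserve these data, so this is a functor. It is the one considered in
\cite[Section 2.4]{Cap}.

\section{On normal gauges}\label{s3}

In this section we solve the local problem. The algebraic hypotheses
provide two linear isomorphisms. We show that they are the leading parts
of the gauge action and of the curvature, and that the remaining parts
do not affect bijectivity.

\subsection{Normalization conditions}\label{s3.1}
For a linear subspace $\cN\subset C^2$, let $\gr_\ell(\cN)$ consist of
the degree $\ell$ components of the elements of $\cN$ of order
$\geq\ell$.

\begin{definition}\label{norm}
A \textit{normalization condition} is a $P$--invariant linear subspace
$\cN\subset C^2$ with $C^2_\ell=\gr_\ell(\cN)\oplus\partial C^1_\ell$
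for all $\ell\geq1$. A regular Cartan geometry is \textit{normal} if
$\ka$ has values in $\cN$.
\end{definition}

Fix such an $\cN$. For $\ell\geq1$, choose any linear complement
$S_\ell$ to $\partial\fg_\ell$ in $C^1_\ell$, and put
$S=\bigoplus_{\ell\geq1}S_\ell$. By Lemma \ref{alg}(1),
\begin{equation}\label{J}
J:\fg^1\oplus S\to C^1_+,\qquad J(Z,\ph)=\partial Z+\ph,
\end{equation}
is an isomorphism of graded vector spaces.

By Definition \ref{model}, $\partial$ maps $S_\ell$ bijectively onto
$\partial C^1_\ell$. So the map $(\cN\cap C^2_+)\oplus S\to C^2_+$,
$(\psi,\ph)\mapsto\psi+\partial\ph$, is bijective on the associated
graded spaces, and hence is an isomorphism of filtered vector spaces.
The second component of its inverse is a filtration preserving linear
map
\begin{equation}\label{Q}
Q:C^2_+\to S\quad\text{with}\quad Q\circ\partial|_S=\id,\quad
\ker Q=\cN\cap C^2_+ .
\end{equation}

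\subsection{Contracting maps}\label{s3.2}
Consider vector spaces with a finite filtration
$V=V^1\supset\dots\supset V^{n+1}=0$. Our examples will be spaces of
functions with values in $S$, $\fg^1\oplus S$ or $C^k_+$, filtered by
order. Call a map $R:V\to W$, not necessarily linear,
\textit{contracting} if $v-v'\in V^\ell$ implies
$R(v)-R(v')\in W^{\ell+1}$ for all $\ell\geq1$. The contraction
principle takes the following form.

\begin{lemma}\label{fixed}
If $R:V\to V$ is contracting, then $\id+R$ is bijective.
\end{lemma}

\begin{proof}
The solutions of $v+R(v)=w$ are the fixed points of the contracting map
$T(v)=w-R(v)$. Since $V^{n+1}=0$, the iterate $T^n$ is constant, and its
value is the unique fixed point of $T$.
\end{proof}

\subsection{Adapted gauges}\label{s3.3}
Fix a filtered $G_0$--structure $(\cG_0\to M,\Phi)$.

\begin{definition}\label{adapted}
An \textit{adapted gauge} on $U\subset M$ is a pair $(s,\al)$, where $s$
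is a section of $\cG_0|_U$ and $\al$ is a gauge which induces the given
filtration and satisfies $\gr(\al)=\Phi(s)^{-1}$. It is a \textit{normal
gauge} if in addition $\ka_\al$ has values in $\cN$.
\end{definition}

By Lemma \ref{regular}, the curvature function of an adapted gauge has
values in $C^2_+$, so normality means $Q\ka_\al=0$. Functions $g:U\to P$
act on adapted gauges by $(s,\al)\cdot g=(s\cdot gP_+,\al\cdot g)$. This
action preserves normality, by \eqref{action} and the $P$--invariance of
$\cN$.

Given $s$, we can shrink $U$ around any point and choose vector fields
$\xi_X$, depending linearly on $X\in\fm$, such that for $X\in\fg_i$ the
field $\xi_X$ lies in $T^iM$ and represents $\Phi(s)X$. They trivialize
$TU$, and $\theta(\xi_X)=X$ defines an adapted gauge $(s,\theta)$. We
use this trivialization to regard $\fg$--valued $k$--forms as functions
$U\to C^k$. The adapted gauges with first component $s$ are then exactly
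the pairs $(s,\theta+\ph)$ with $\ph:U\to C^1_+$.

\begin{prop}\label{leading}
For $Z:U\to\fg^1$ and $\ph:U\to C^1_+$ we have
\begin{align*}
(\theta+\ph)\cdot\exp Z&=\theta+\partial Z+\ph+R_1(Z,\ph),\\
\ka_{\theta+\ph}&=\partial\ph+R_2(\ph),
\end{align*}
where $R_k$ is a contracting map into $C^\infty(U,C^k_+)$ for $k=1,2$.
\end{prop}

\begin{proof}
Put $D=d+[\theta,\,\cdot\,]$. For $X\in\fg_i$ and $Y\in\fg_j$ with
$i,j<0$,
\begin{align*}
DZ(X)&=\xi_X\cdot Z+[X,Z],\\
D\ph(X,Y)&=\xi_X\cdot\ph(Y)-\xi_Y\cdot\ph(X)\\
&\qquad+[X,\ph(Y)]-[Y,\ph(X)]-\ph\bigl(\theta([\xi_X,\xi_Y])\bigr).
\end{align*}
Suppose that $Z$ and $\ph$ have order $\geq\ell$. Read the first formula
modulo $\fg^{i+\ell+1}$ and the second modulo $\fg^{i+j+\ell+1}$. The
derivative terms drop out because $i,j\leq-1$. The brackets in $\fg$ may
be replaced by $\{\ ,\ \}$, and by \eqref{bracket} we may replace
$\theta([\xi_X,\xi_Y])$ by $\{X,Y\}$. What remains are the formulas for
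$\partial$. Thus $D$ preserves the filtration by order, and the linear
map $D-\partial$ is contracting.

Next, the standard formula for the derivative of the exponential map is
$\exp(-Z)\,d\exp Z=\sum_{k\geq0}(-\ad Z)^k\,dZ/(k+1)!$. Together with
the definitions of the action and of the curvature function, it gives
\begin{align*}
(\theta+\ph)\cdot\exp Z&=\theta+\ph+
\sum_{k\geq0}\frac{(-\ad Z)^k}{(k+1)!}\bigl(DZ+[\ph,Z]\bigr),\\
\ka_{\theta+\ph}(X,Y)&=
\bigl(\ka_\theta+D\ph+\tfrac12[\ph,\ph]\bigr)(AX,AY),
\end{align*}
where $A=(\id+\bar\ph)^{-1}=\sum_{k\geq0}(-\bar\ph)^k$. Both series are
finite. Expanding, we find that $R_1$ equals $(D-\partial)Z$ and $R_2$
equals $\ka_\theta+(D-\partial)\ph$, up to finitely many multilinear
terms. Each of these terms is formed by brackets and compositions from
\emph{at least two} factors among $Z$, $DZ$, $\ph$, $\bar\ph$, $D\ph$
and the fixed function $\ka_\theta$.

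All these factors have order $\geq1$, and orders add under brackets and
compositions. If $(Z,\ph)$ changes by an element of order $\geq\ell$,
then so does each factor. Replacing the factors one at a time, we see
that each multilinear term changes by an element of order $\geq\ell+1$.
Hence $R_1$ and $R_2$ are contracting.
\end{proof}

\subsection{Existence and uniqueness of normal gauges}\label{s3.4}

\begin{thm}\label{local}
Suppose that $P_+$ is connected. Then every point of $M$ has a
neighborhood carrying a normal gauge. If $a$ and $b$ are normal gauges
on the same open set $U$, then $b=a\cdot g$ for exactly one function
$g:U\to P$.
\end{thm}

\begin{proof}
First fix $U$, $s$ and $\theta$ as in Section \ref{s3.3}, and let $Z$
and $\ph$ range over the functions $U\to\fg^1$ and $U\to S$. By
Proposition \ref{leading}, \eqref{J} and \eqref{Q}, each of the maps
$$
(Z,\ph)\mapsto J^{-1}\bigl((\theta+\ph)\cdot\exp Z-\theta\bigr),
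\qquad \ph\mapsto Q\ka_{\theta+\ph}
$$
is the identity plus a contracting map. By Lemma \ref{fixed}, both are
bijective.

The first bijection says that every adapted gauge with first component
$s$ equals $(s,\theta+\ph)\cdot\exp Z$ for a unique pair $(Z,\ph)$. This
gauge is normal if and only if $(s,\theta+\ph)$ is normal. By the second
bijection, that happens for exactly one function $\ph=\ph_0$. In view of
Lemma \ref{alg}(2), the normal gauges with first component $s$ thus form
a single free orbit of $C^\infty(U,P_+)$. In particular, they exist.

Now let $a$ and $b$ be arbitrary normal gauges. It suffices to find a
unique $g$ on every sufficiently small open set, since these functions
then agree on overlaps. On a small set, the $G_0$--valued function
relating the first components of $a$ and $b$ lifts to $P$. Acting on $a$
by such a lift, we may assume that the first components agree. Then any
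solution $g$ has values in $P_+$, and we have just shown that there is
exactly one.
\end{proof}

\begin{remark}
The function $\ph_0$ is obtained by applying
$\ph\mapsto\ph-Q\ka_{\theta+\ph}$ to $\ph=0$ a total of $\mu+\nu$ times.
For an orthonormal coframe $\theta$ of a Riemannian metric, this is a
single step, and $\ph_0=-Q(d\theta)$ is the usual formula for the
Levi-Civita connection form.
\end{remark}

\section{Canonical Cartan connections}\label{s4}

The passage from Theorem \ref{local} to the global statement is formal.
Before making it, we compare our hypothesis on $P$ with that of
\cite[Section 4.6]{Cap}.

\subsection{The hypothesis on $P$}\label{s4.1}
There, $P$ is required to be \textit{of split exponential type}. This
means that the projection $P\to G_0$ has a homomorphic section $\iota$
for which $(g_0,Z)\mapsto\iota(g_0)\exp Z$ is a diffeomorphism
$G_0\times\fg^1\to P$. (That $\iota$ is a section is stated in
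\cite{Cap} just after the definition and used in the proof. We count it
as part of the definition, see Remark \ref{final}(1).) Now
$\iota(g_0)\exp Z$ lies in $P_+$ only for $g_0=e$, so $P_+=\exp\fg^1$ is
connected. Hence the following result contains
\cite[Theorem 4.12]{Cap}.

\subsection{The equivalence of categories}\label{s4.2}

\begin{thm}\label{main}
Fix an infinitesimal homogeneous model $(\fg,P)$ with $P_+$ connected,
and a normalization condition $\cN$. Then passing to the underlying
structure is an equivalence from the category of regular normal Cartan
geometries of type $(\fg,P)$ to the category of filtered
$G_0$--structures. In detail:

(1) Every filtered $G_0$--structure underlies a regular normal Cartan
geometry.

(2) Every morphism between the structures underlying two regular normal
Cartan geometries is induced by exactly one morphism of these
geometries. In particular, the geometry in (1) is unique up to a unique
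isomorphism inducing the identity on the given structure.
\end{thm}

\begin{proof}
(1) By Theorem \ref{local}, there are normal gauges $a_i=(s_i,\al_i)$ on
the sets $U_i$ of an open cover of $M$, and unique functions
$g_{ij}:U_i\cap U_j\to P$ with $a_j=a_i\cdot g_{ij}$. Uniqueness gives
$g_{ij}g_{jk}=g_{ik}$. So there is a principal $P$--bundle $\cG\to M$
with sections $\si_i$ over $U_i$ such that $\si_j=\si_i\cdot g_{ij}$.

Let $\om_i$ be the Cartan connection on $\cG|_{U_i}$ with
$\si_i^*\om_i=\al_i$. Over $U_i\cap U_j$ we have
$\si_j^*\om_i=\al_i\cdot g_{ij}=\al_j$, and hence $\om_i=\om_j$. We
obtain a Cartan connection $\om$ on $\cG$. Its curvature function has
values in $\cN\cap C^2_+$ along each $\si_i$ by \eqref{sections}, and
hence everywhere by equivariance. Finally, the sections $\si_iP_+$ of
$\cG/P_+$ and $s_i$ of $\cG_0$ have the same transition functions, and
$\gr(\si_i^*\om)=\Phi(s_i)^{-1}$. Thus $\si_iP_+\mapsto s_i$ identifies
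the structure underlying $(\cG,\om)$ with the given one.

(2) Let $(\cG,\om)$ and $(\tilde\cG,\tilde\om)$ be the two geometries,
and let $F$ be a morphism of the underlying structures with base map
$f$. It suffices to find a unique lift over every sufficiently small
open set $U\subset M$, since these lifts then agree on overlaps. So we
may identify $U$ with $f(U)$, identify the two underlying structures by
$F$, and choose sections $\si$ of $\cG$ and $\tilde\si$ of $\tilde\cG$
over $U$. Then
$$
a=(\si P_+,\si^*\om),\qquad
\tilde a=(\tilde\si P_+,\tilde\si^*\tilde\om)
$$
are normal gauges for the same structure. Principal bundle maps $\hat F$
over $\id_U$ correspond to functions $g:U\to P$ via
$\hat F\circ\si=\tilde\si\cdot g$. The map $\hat F$ induces $F$ if and
only if $a$ and $\tilde a\cdot g$ have the same first component. By
\eqref{sections}, it satisfies $\hat F^*\tilde\om=\om$ if and only if
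they have the same second component. So the lifts correspond to the
solutions of $a=\tilde a\cdot g$, and by Theorem \ref{local} there is
exactly one.
\end{proof}

\begin{remark}\label{final}
(1) Connectedness of $P_+$ cannot be omitted. Take
$\fg=\mathbb R^n\rtimes\mathfrak{so}(n)$ and $P=\operatorname{Spin}(n)$,
so that $G_0=SO(n)$. The central element $-1\in P_+$ acts on each Cartan
geometry by a nontrivial automorphism which induces the identity on
$\cG/P_+$. For $n=2$ the groups $G_0$ and $P$ are isomorphic, which
shows that $\iota$ must indeed be required to be a section in Section
\ref{s4.1}. However, for any model we may replace $P_+$ by its identity
component, and $G_0$ by the corresponding covering group. Theorem
\ref{main} then holds with the same proof.

(2) Apart from gluing along a cocycle, we have only used local sections,
finitely many derivatives and algebraic operations, and the exponential
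map of $P_+$. Hence Theorem \ref{main} also holds in the real analytic
category and, for complex $\fg$, $P$ and $\cN$, in the holomorphic
category.
\end{remark}

\end{document}
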